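\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
{\LARGE\bf Fake linear cycles from pencils of linear cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duque Franco and Villaflor Loyola proved that, for every even $n\ge 2$ and
every $d\ge 2+\frac4n$, infinitely many smooth hypersurfaces of degree $d$ in
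$\PP^{n+1}$ carry infinitely many fake linear cycles. We give a short proof
which uses no joins and computes no periods. Our cycles are explicit
combinations of $d$ linear subspaces in a pencil, and their tangent spaces are
obtained from the fact that these subspaces add up to a linear section. The
equation of the hypersurface need not be a sum of forms in separate variables.
\end{abstract}

\section{Introduction}
\label{intro}

Throughout the article $n=2m\ge 2$ and $d\ge 2+\frac4n$. Let $S$ be the
homogeneous coordinate ring of $\PP^{n+1}$ over $\C$, and let $X=\{f=0\}$ be a
smooth hypersurface with $f\in S_d$. The \emph{Hodge locus} $V_\delta$ of a
class $\delta\in H^{m,m}(X,\Q)_\prim$ is the germ at $f$ of the analytic
subscheme of $S_d$ along which the flat transport of $\delta$ stays of type
$(m,m)$. The basic example is the primitive class of a \emph{linear cycle},
that is, of an $m$-plane $L\subseteq X$. Its Hodge locus has codimension
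$$
N:=\binom{m+d}{d}-(m+1)^2 .
$$
One expects that $\codim V_\delta\ge N$ whenever $\delta\neq0$. This is known
for surfaces by Green \cite{Green} and Voisin \cite{Voisin88}, and for
$d\gg n$ by Otwinowska \cite{Otw02}. These results are obtained by estimating
the Zariski tangent space $T_fV_\delta$, so one may ask whether the dimension
of this space is enough to recognize linear cycles. Following
\cite{DVFermat,DVJoin}, a non-zero class $\delta\in H^{m,m}(X,\Q)_\prim$ is
called a \emph{fake linear cycle} if $\codim T_fV_\delta=N$ and $\delta$ is not
a multiple of $[L]_\prim$ for any $m$-plane $L\subseteq X$. Our aim is to give
a simple proof of the following theorem of Duque Franco and Villaflor Loyola
\cite[Theorem 1.1]{DVJoin}.

\begin{theorem}
\label{main}
Let $n=2m\ge2$ and $d\ge 2+\frac4n$. There exist infinitely many smooth
hypersurfaces $X\subseteq\PP^{n+1}$ of degree $d$ whose fake linear cycles form
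an infinite subset of $\PP(H^{m,m}(X,\Q)_\prim)$. They can be chosen so that no
two are projectively equivalent.
\end{theorem}

The last sentence is a small addition to the original statement. For instance,
all the cubics constructed in \cite{DVJoin} are projectively equivalent to the
Fermat cubic.

The first fake linear cycles were found in \cite{DVFermat}, on Fermat varieties
of degrees $3$, $4$ and $6$, by means of the Galois action on periods. The only
earlier proof we know for all degrees is that of \cite{DVJoin}. There $f$ is a
sum of $m+1$ binary forms with rational roots, and the cycles are joins of
$0$-cycles. Its main step is a product formula for the periods of a join
\cite[Theorems 1.2 and 3.1]{DVJoin}. That formula is proved by a \v{C}ech
computation of residues on a toric blow-up, based on \cite{VilToric}, and the
authors indicate a second route to it through the Sebastiani--Thom theorem
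\cite{ST}. The period formulas of \cite{VilCI} are then used to identify the
cycle classes.

We replace these steps by an identity among linear cycles in a pencil. Denote
the coordinates of $\PP^{n+1}$ by $x_0,x_1,y_1,\ldots,y_m,z_1,\ldots,z_m$, and
consider the $m$-planes
$$
\Pi_c:=\{x_0-cx_1=y_1=\cdots=y_m=0\},\qquad c\in\C .
$$

\begin{theorem}
\label{pencil}
Let $r_1,\ldots,r_d\in\Q$ be distinct, and let $X=\{f=0\}$ be any smooth
hypersurface with
\begin{equation}
\label{eqf}
f=\prod_{j=1}^d(x_0-r_jx_1)+\sum_{i=1}^m y_ih_i,\qquad h_i\in S_{d-1}.
\end{equation}
Put $L_j:=\Pi_{r_j}\subseteq X$. Then the classes
$$
\delta_c:=\sum_{j=1}^d\frac{[L_j]_\prim}{r_j-c},
\qquad c\in\Q\setminus\{r_1,\ldots,r_d\},
$$
are fake linear cycles, and no two of them are proportional.
\end{theorem}

The idea is the following. In the Jacobian ring, $x_0-cx_1$ acts on the class
of $L_j$ as $(r_j-c)x_1$. It therefore takes $\delta_c$ to $x_1$ times
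$\sum_j[L_j]_\prim$, which is zero because $\sum_jL_j$ is a linear section of
$X$. Thus the equations of $\Pi_c$ annihilate $\delta_c$, although $\Pi_c$ does
not lie in $X$, and this determines the tangent space.

The proof quotes two textbook results, on which \cite{DVJoin} also rests:
Macaulay's duality theorem and the description of $T_fV_\delta$ in the Jacobian
ring. The idea of starting from a binary form with rational roots and one more
rational number $c$ comes from \cite[Theorem 7.1]{DVJoin}, but no result of
that article is used. In particular we neither need nor reprove the formula for
joins, which has its own interest.

In Section \ref{prelim} we state the two quoted results and derive the standard
facts about linear cycles. Section \ref{secpencil} contains the proof of
Theorem \ref{pencil}. In Section \ref{secfake} we deduce Theorem \ref{main} and
give an example.

\section{Preliminaries}
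\label{prelim}

Put $\sigma:=(d-2)(m+1)$. The hypothesis $d\ge2+\frac4n$ is equivalent to
$d\le\sigma$, and it implies $d\ge3$. We fix a smooth hypersurface $X=\{f=0\}$
of degree $d$ with hyperplane class $\theta$. We write $J^f\subseteq S$ for the
ideal generated by the partial derivatives of $f$, and $R^f:=S/J^f$ for the
Jacobian ring.

\subsection{The ideal of a Hodge cycle}

\begin{theorem}[Macaulay, see {\cite[Theorem 6.19]{VoisinBook}}]
\label{macaulay}
Let $G_0,\ldots,G_{n+1}\in S$ be forms of positive degree with no common zero
in $\PP^{n+1}$. Then $A=S/\langle G_0,\ldots,G_{n+1}\rangle$ is Artinian
Gorenstein of socle degree $s=\sum_i(\deg G_i-1)$. This means that $A_e=0$ for
$e>s$, that $\dim A_s=1$, and that the products $A_e\times A_{s-e}\to A_s$ are
perfect pairings.
\end{theorem}

In particular $R^f$ has socle degree $2\sigma$. Since $R^f$ is generated in
degree one, it follows that for all $a,b\ge0$ with $a+b\le2\sigma$
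\begin{equation}
\label{dual}
P\in R^f_a\ \text{ and }\ S_b\cdot P=0\quad\Longrightarrow\quad P=0 .
\end{equation}

The second result comes from Griffiths' theory of residues and the
infinitesimal variation of Hodge structure \cite{CGGH}. See
\cite[Lemma 5.16, Corollary 6.12 and Theorem 6.13]{VoisinBook}.

\begin{theorem}
\label{griffiths}
There is a $\C$-linear isomorphism $H^{m,m}(X)_\prim\to R^f_\sigma$,
$\delta\mapsto P_\delta$, such that for every $\delta\in H^{m,m}(X,\Q)_\prim$
$$
T_fV_\delta=\{G\in S_d:\ G\cdot P_\delta=0\text{ in }R^f\}.
$$
\end{theorem}

\begin{definition}
The \emph{ideal of} $\delta\in H^{m,m}(X,\Q)_\prim$ is the homogeneous ideal
$$
J^{f,\delta}:=\{G\in S:\ G\cdot P_\delta=0\text{ in }R^f\}.
$$
\end{definition}

This ideal goes back to Voisin \cite{Voisin89} and Otwinowska \cite{Otw03}. It
contains $J^f$, and its part of degree $d$ is $T_fV_\delta$.

\subsection{Hodge cycles annihilated by the ideal of a plane}

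The arguments of this subsection are not new. They are those used by Dan
\cite{Dan} and Kloosterman \cite[\S4]{KloVHC} for complete intersections in
$X$. We give them in full, since we need the first one for a plane which is not
contained in $X$.

\begin{prop}
\label{plane}
Let $0\ne\delta\in H^{m,m}(X,\Q)_\prim$, and let $\Pi\subseteq\PP^{n+1}$ be an
$m$-plane whose ideal $I(\Pi)$ is contained in $J^{f,\delta}$. Then:
\begin{itemize}
\item[(i)] $J^{f,\delta}=I(\Pi)+J^f$. In particular $J^{f,\delta}_e=I(\Pi)_e$
for $e\le d-2$.
\item[(ii)] $\codim T_fV_\delta=N$.
\end{itemize}
\end{prop}

\begin{proof}
The partial derivatives of $f$ have no common zero, so $m+1$ general linear
combinations $F_0,\ldots,F_m$ of them have no common zero on $\Pi$. We have
$$
K:=I(\Pi)+\langle F_0,\ldots,F_m\rangle\ \subseteq\ I(\Pi)+J^f\ \subseteq\
J^{f,\delta}.
$$
By Theorem \ref{macaulay}, $S/K$ is Artinian Gorenstein of socle degree
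$\sigma$, so each of its non-zero homogeneous ideals contains $(S/K)_\sigma$.
If $J^{f,\delta}\ne K$ we would get $S_\sigma\cdot P_\delta=0$, and then
$P_\delta=0$ by \eqref{dual}. Hence $J^{f,\delta}=K$. This proves (i), as $J^f$
is generated in degree $d-1$.

Now $S/K$ is the quotient of a polynomial ring in $m+1$ variables by a regular
sequence of $m+1$ forms of degree $d-1$. The relations among these forms start
in degree $2d-2>d$. Therefore $\dim(S/K)_d=\binom{m+d}{d}-(m+1)^2$, which is
(ii).
\end{proof}

\begin{prop}
\label{linear}
Let $L\subseteq X$ be an $m$-plane and $\lambda:=[L]_\prim$. Then
$\lambda\neq0$, $I(L)\subseteq J^{f,\lambda}$ and $\codim V_\lambda=N$.
\end{prop}

\begin{proof}
We have $\lambda=[L]-\frac1d\theta^m$. This is not zero, since $[L]$ has
integral self-intersection, while that of $\frac1d\theta^m$ is $\frac1d$.

Consider, near the point $(\mathrm{id},0)$, the map
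$$
\Phi:\GL_{n+2}(\C)\times I(L)_d\to S_d,\qquad
\Phi(\gamma,G)=(f+G)\circ\gamma .
$$
The hypersurface defined by $\Phi(\gamma,G)$ contains the plane
$\gamma^{-1}(L)$, whose class is the flat transport of $[L]$. So $\Phi$ takes
values in $V_\lambda$, and the image $I(L)_d+J^f_d$ of its differential at
$(\mathrm{id},0)$ lies in $T_fV_\lambda$. For a linear form $\ell\in I(L)$ this
gives $S_{d-1}\cdot\ell P_\lambda=0$. Since $\sigma+d\le2\sigma$, we obtain
$\ell P_\lambda=0$ from \eqref{dual}. Thus $I(L)\subseteq J^{f,\lambda}$.

By Proposition \ref{plane}, $T_fV_\lambda$ equals $I(L)_d+J^f_d$ and has
codimension $N$. The differential of $\Phi$ is therefore onto $T_fV_\lambda$,
so $\dim V_\lambda=\dim T_fV_\lambda$.
\end{proof}

\section{Pencils of linear cycles}
\label{secpencil}

\begin{proof}[\bf Proof of Theorem \ref{pencil}]
Let $P_j\in R^f_\sigma$ correspond to $[L_j]_\prim$. By \eqref{eqf}, the
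equations $y_1=\cdots=y_m=0$ cut out on $X$ the cycle $L_1+\cdots+L_d$. Its
class is thus $\theta^m$, whose primitive part is zero. Together with
Proposition \ref{linear} this gives the following relations in $R^f$:
\begin{equation}
\label{rel}
P_1+\cdots+P_d=0,\qquad x_0P_j=r_jx_1P_j,\qquad y_iP_j=0 .
\end{equation}
Fix $c\in\Q\setminus\{r_1,\ldots,r_d\}$. The coefficients of $\delta_c$ are
rational, so $\delta_c\in H^{m,m}(X,\Q)_\prim$. By \eqref{rel} we have
$y_iP_{\delta_c}=0$ for all $i$, and
$$
(x_0-cx_1)P_{\delta_c}=\sum_{j=1}^d\frac{(x_0-cx_1)P_j}{r_j-c}
=x_1\sum_{j=1}^dP_j=0 .
$$
Hence $I(\Pi_c)\subseteq J^{f,\delta_c}$.

To see that $\delta_c\ne0$, let $Q:=\prod_{j=3}^d(x_0-r_jx_1)$. This form has
degree $d-2$ and does not lie in $I(L_1)$, so $QP_1\neq0$ by Proposition
\ref{plane}(i) applied to $[L_1]_\prim$. On the other hand \eqref{rel} gives
$QP_j=0$ for $j\ge3$, and hence $QP_2=-QP_1$. It follows that
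$$
QP_{\delta_c}=\left(\frac1{r_1-c}-\frac1{r_2-c}\right)QP_1\neq0 .
$$

We can now apply Proposition \ref{plane} to $\delta_c$ and $\Pi_c$. As
$d\geq 3$, it yields
$$
\codim T_fV_{\delta_c}=N,\qquad J^{f,\delta_c}_1=I(\Pi_c)_1 .
$$
Proportional non-zero classes have the same ideal, and the planes $\Pi_c$ are
distinct, so no two of the $\delta_c$ are proportional. Finally, suppose that
$\delta_c$ is a multiple of $[L]_\prim$ for an $m$-plane $L\subseteq X$. Then
$I(L)_1\subseteq I(\Pi_c)_1$ by Proposition \ref{linear}, so $L=\Pi_c$. This is
impossible, because $f|_{\Pi_c}=x_1^d\prod_j(c-r_j)\neq0$.
\end{proof}

\section{Hypersurfaces with fake linear cycles}
\label{secfake}

It only remains to check that there are enough smooth hypersurfaces of the form
\eqref{eqf}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix distinct $r_1,\ldots,r_d\in\Q$. The polynomials \eqref{eqf} form an affine
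space with direction $\langle y_1,\ldots,y_m\rangle_d$. Let $W$ be the Zariski
open subset of those defining smooth hypersurfaces. It contains
\begin{equation}
\label{explicit}
\prod_{j=1}^d(x_0-r_jx_1)+\sum_{i=1}^my_i(y_i^{d-1}+z_i^{d-1}),
\end{equation}
since this is a sum of square-free binary forms in disjoint pairs of variables.
So $W$ is infinite. No two of its elements are proportional, and Theorem
\ref{pencil} applies to each of them. This proves the first assertion.

For the second, suppose that $W$ is covered by finitely many
$\GL_{n+2}(\C)$-orbits. Orbits are locally closed and $W$ is irreducible, so
one orbit contains a non-empty open subset of $W$. At a point $f$ of this
subset the tangent space to the orbit is $J^f_d$, and hence
$y_1S_{d-1}\subseteq J^f$. By \eqref{dual} we get $y_1\in J^f$, which is absurd
because $J^f$ is generated in degree $d-1\ge2$.
\end{proof}

\begin{example}
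Take $r_j=j$ in \eqref{explicit}, and $c=0$. Then the primitive class of
$$
L_1+\tfrac12L_2+\tfrac13L_3+\cdots+\tfrac1dL_d
$$
is a fake linear cycle. For $n=2$ the $L_j$ are $d$ coplanar lines through a
point, and the tangent space to the Hodge locus has codimension $d-3$.
Equations similar to \eqref{explicit} were used by Kloosterman \cite{KloCod1}
to study combinations of two $m$-planes meeting in codimension one.
\end{example}

\begin{remark}
In \cite[Definition 7.1]{DVJoin} a fake version of a cycle is required to have
the same Hilbert function as that cycle in every degree. The classes $\delta_c$
satisfy this stronger condition. Indeed, the equality $J^{f,\delta}=K$ in the
proof of Proposition \ref{plane} shows that $S/J^{f,\delta}$ has Hilbert series
$(1+t+\cdots+t^{d-2})^{m+1}$ both for $\delta=\delta_c$ and for
$\delta=[L_j]_\prim$.
\end{remark}

\begin{remark}
The loci $V_{\delta_c}$ are pairwise distinct as analytic schemes. In fact, by
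\eqref{dual} a linear form $\ell$ lies in $J^{f,\delta_c}$ exactly when
$\ell S_{d-1}\subseteq T_fV_{\delta_c}$. So the tangent space already
determines the plane $\Pi_c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGGH}
J.~Carlson, M.~Green, P.~Griffiths, and J.~Harris.
Infinitesimal variations of Hodge structure (I).
\emph{Compositio Math.}, 50(2-3):109--205, 1983.

\bibitem{Dan}
A.~Dan.
Noether--Lefschetz locus and a special case of the variational Hodge
conjecture. arXiv:1404.7519.

\bibitem{DVFermat}
J.~Duque~Franco and R.~Villaflor~Loyola.
On fake linear cycles inside Fermat varieties.
\emph{Algebra \& Number Theory}, 17(10):1847--1865, 2023.

\bibitem{DVJoin}
J.~Duque~Franco and R.~Villaflor~Loyola.
Periods of join algebraic cycles.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, published online, 2025.
arXiv:2312.17222.

\bibitem{Green}
M.~L. Green.
A new proof of the explicit Noether--Lefschetz theorem.
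\emph{J. Differential Geom.}, 27(1):155--159, 1988.

\bibitem{KloVHC}
R.~Kloosterman.
Variational Hodge conjecture for complete intersections on hypersurfaces in
projective space. arXiv:2104.14845.

\bibitem{KloCod1}
R.~Kloosterman.
Hodge loci associated with linear subspaces intersecting in codimension one.
\emph{Math. Nachr.}, 298(4):1220--1229, 2025.

\bibitem{Otw02}
A.~Otwinowska.
Sur la fonction de Hilbert des alg\`ebres gradu\'ees de dimension 0.
\emph{J. Reine Angew. Math.}, 545:97--119, 2002.

\bibitem{Otw03}
A.~Otwinowska.
Composantes de petite codimension du lieu de Noether--Lefschetz: un argument
asymptotique en faveur de la conjecture de Hodge pour les hypersurfaces.
\emph{J. Algebraic Geom.}, 12(2):307--320, 2003.

\bibitem{ST}
M.~Sebastiani and R.~Thom.
Un r\'esultat sur la monodromie.
\emph{Invent. Math.}, 13:90--96, 1971.

\bibitem{VilCI}
R.~Villaflor~Loyola.
Periods of complete intersection algebraic cycles.
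\emph{Manuscripta Math.}, 167(3-4):765--792, 2022.

\bibitem{VilToric}
R.~Villaflor~Loyola.
Toric differential forms and periods of complete intersections.
\emph{J. Algebra}, 643:86--118, 2024.

\bibitem{Voisin88}
C.~Voisin.
Une pr\'ecision concernant le th\'eor\`eme de Noether.
\emph{Math. Ann.}, 280(4):605--611, 1988.

\bibitem{Voisin89}
C.~Voisin.
Composantes de petite codimension du lieu de Noether--Lefschetz.
\emph{Comment. Math. Helv.}, 64(4):515--526, 1989.

\bibitem{VoisinBook}
C.~Voisin.
\emph{Hodge Theory and Complex Algebraic Geometry II}.
Cambridge Studies in Advanced Mathematics 77, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
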